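\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\lf}[1]{\mathsf{#1}^{\wedge}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}

\title{(Deep) Induction for GADTs by a Single Structural Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deep induction rule carries predicates through every layer of a data
structure. Johann and Ghiorzi showed that every GADT that is not truly
nested admits such a rule. Their proof combines three recursions: one
on data, one on the syntax of constructor types, and one that builds a
map function for the predicate lifting of each data type involved. In
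this paper we prove the same theorem by a single structural recursion
with four one-line clauses. The proof constructs no map functions, and
its termination is immediate. We also give a small example showing that
the rule can be false for a truly nested GADT.
\end{abstract}

\section{Introduction}\label{sec:intro}

A user who declares a data type in a proof assistant expects an
induction rule that reaches all of its recursive occurrences. This is
harder to arrange when the occurrences are stored inside other data
types, and harder again when constructors constrain type indices. Both
happen in the following generalized algebraic data type (GADT)
$\s{Tm}$, which is defined over the type of bushes~\cite{bm98}:
\[
\begin{array}{l}
\s{data\ Bush}:\Set\to\Set\ \s{where}\\
\quad\s{bnil}:\forall\{A\}\to\s{Bush}\,A\\
\quad\s{bcons}:\forall\{A\}\to A\to\s{Bush}\,(\s{Bush}\,A)\to\s{Bush}\,A\\[1ex]
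\s{data\ Tm}:\Set\to\Set\ \s{where}\\
\quad\s{lit}:\forall\{A\}\to A\to\s{Tm}\,A\\
\quad\s{node}:\forall\{A\}\,B\to\s{Equal}\,A\,(B\times B)\to
  \s{Bush}\,(\s{Tm}\,B)\to\s{Tm}\,A
\end{array}
\]
Here $\s{Equal}\,A\,B$ has the single element $\s{refl}$ if $A$ and $B$
are the same type, and is empty otherwise.

\emph{Deep induction} was introduced by Johann and
Polonsky~\cite{jp20} for algebraic data types (ADTs) and nested types.
It lifts a predicate $Q$ on $A$ to a predicate $\lf G\,Q$ on $\s G\,A$,
and asserts that $\lf G$ implies every property $P$ that the
constructors of $\s G$ preserve. The main theorem of Johann and
Ghiorzi~\cite[Section~5]{jg22} is that this rule is sound for every
GADT $\s G$ that is not \emph{truly nested}, i.e., in whose declaration
$\s G$ does not occur inside an index of $\s G$.

Their witness for the rule has three layers. The first is a recursion on
the data of $\s G$. The second is a six-case induction on the syntax of
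a constructor's argument type, which calls the first. The third supplies
a map function $\lf H\s{Map}$ for the lifting of each type $\s H$ under
which $\s G$ occurs. It requires a further induction, on $\s H$, whose
details are omitted in~\cite{jg22}. Since the witness is passed to
$\lf H\s{Map}$ before being applied to any data, its termination also
depends on how that function is built.

This paper replaces the three layers by one. We regard the rule as the
case $T=\s G\,A$ of a statement about every type expression $T$:
\begin{quote}
If an element of $T$ satisfies the lifting of $T$ in which $\s G$ is
read as $\lf G$, then it satisfies the lifting of $T$ in which $\s G$ is
read as $P$.
\end{quote}
We prove this by recursion on the element, for all $T$ at once. The
expression $T$ is then free to grow in recursive calls, so data of type
$\s H\,T$ can simply be taken apart. Products, sums, lists, and bushes
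all fall under one clause, and none of them needs a map function.

We recall liftings in Section~\ref{sec:nested} and treat $\s{Tm}$ in
Section~\ref{sec:tm}. The general proof, which does not depend on the
example, is in Section~\ref{sec:framework}. In Section~\ref{sec:truly}
we show that the exclusion of truly nested GADTs is necessary. Our
proofs have not been machine-checked.

\medskip\noindent{\bf Additional Related Work\ }
The device of recursing on data while generalizing over type expressions
is not ours. The closest earlier use is that of Fu and
Selinger~\cite{fs18,fs23}, who obtain structurally recursive folds and
induction rules for $\s{Bush}$ by treating all the types $\s{Bush}^n A$
together, and who index by type expressions for other examples of nested
types. Their rules have predicates indexed by these expressions. Our
contribution is to observe that the device proves the general theorem
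of~\cite{jg22}, with the rule unchanged and the expressions confined to
the proof. For ADTs, a related idea is the unfolding of nested recursion
into mutual recursion~\cite{bw99}. The notion of structural recursion we
use is that of~\cite{coq92,aa02}.

Tassi~\cite{tas19} and Ullrich~\cite{ull20} derive induction rules from
unary parametricity, and Lamiaux et al.~\cite{lfst25} generate
eliminators for nested inductive types in Rocq and Lean. Johann and
Morehouse~\cite{jm25} extend deep induction to inductive families. The
liftings and rules considered below are those of~\cite{jp20,jg22}.

\section{Liftings for ADTs and Nested Types}\label{sec:nested}

A \emph{predicate} on a type $A$ is a function $Q:A\to\Set$, and a
\emph{morphism} from $Q$ to $Q'$ is a function
$\forall a\to Q\,a\to Q'\,a$. A \emph{constant} $\bC=(C,Q_C)$ is a type
together with a predicate on it. An overline indicates a finite list,
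and $\exists$ forms dependent pairs. We omit type arguments that can be
inferred. As in~\cite{jg22}, we suppress universe levels, and we take
the data types and liftings that occur in a rule as given by their
defining equations.

For definiteness, we read types as sets, constructor applications as
tagged tuples, and functions as graphs. Write $u\prec v$, and call $u$
\emph{smaller} than $v$, if $u$ has lower set-theoretic rank than $v$.
The relation $\prec$ is well-founded, and
\begin{equation}\label{eq:smaller}
x_i\prec k\,x_1\cdots x_n
\qquad\text{and}\qquad
f\,z\prec f
\end{equation}
for every constructor $k$, function $f$, and argument $z$ of $f$. Any
well-founded relation satisfying~\eqref{eq:smaller} would serve equally
well. These are the usual two ways of descending in a structural
recursion.

We call the data types under which a GADT may occur \emph{auxiliary
types}. They form a family, possibly mutually recursive, in which each
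$\s H$ is declared by a set of constructors
\begin{equation}\label{eq:aux}
k:\forall\{\ol X\}\to S_1\to\cdots\to S_n\to\s H\,\ol X,
\qquad
S::=X_j\mid\bC\mid\bC\to S\mid\s H'\,\ol S.
\end{equation}
Here $\s H'$ is any member of the family, including $\s H$ itself, and
$\bC$ is a closed type with a fixed predicate, typically the constantly
$\top$-valued one. Products and sums are auxiliary types, with one binary
and two unary constructors, respectively. So are all ADTs and all nested
types, including truly nested ones such as $\s{Bush}$. So is every
container $\exists[s]\,(\s{Pos}\,s\to X)$, with one constructor for each
shape $s$.

Given predicates $\ol Q$ on $\ol X$, the predicate $S^\wedge\,\ol Q$ is
obtained from $S$ by writing $Q_j$ for $X_j$, $Q_C$ for $\bC$, $\lf H$
for each auxiliary type $\s H$, and $\lf{Arr}$ for the arrow, where
\begin{align}
\lf{Arr}\,Q\,Q'\,f&=\forall z\to Q\,z\to Q'\,(f\,z),\label{eq:arr}\\
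\lf H\,\ol Q\,(k\,x_1\cdots x_n)&=
  S_1^\wedge\,\ol Q\,x_1\times\cdots\times S_n^\wedge\,\ol Q\,x_n.
  \label{eq:hlift}
\end{align}
The empty product is $\top$, with sole element $\s{tt}$. For example,
\[
\lf{Bush}\,Q\,\s{bnil}=\top,\qquad
\lf{Bush}\,Q\,(\s{bcons}\,a\,b)=Q\,a\times\lf{Bush}\,(\lf{Bush}\,Q)\,b.
\]

\section{(Deep) Induction for $\s{Tm}$}\label{sec:tm}

The lifting for $\s{Equal}$ says that two predicates agree pointwise:
\[
\lf{Equal}\,Q\,Q'\,\s{refl}=\forall a\to\s{Equal}\,(Q\,a)\,(Q'\,a).
\]
With $\lf{Pair}$ the lifting for products, the lifting for $\s{Tm}$ is
\begin{align*}
\lf{Tm}\,Q\,(\s{lit}\,a)&=Q\,a,\\
\lf{Tm}\,Q\,(\s{node}\,B\,e\,x)&=\exists[Q_B]\;
  \lf{Equal}\,Q\,(\lf{Pair}\,Q_B\,Q_B)\,e\times
  \lf{Bush}\,(\lf{Tm}\,Q_B)\,x.
\end{align*}
Let $P$ have the same type as $\lf{Tm}$. The deep induction rule
concludes $\lf{Tm}\,Q\,y\to P\,Q\,y$ from
\begin{align*}
\s{clit}&:\forall\,Q\,a\to Q\,a\to P\,Q\,(\s{lit}\,a),\\
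\s{cnode}&:\forall\,Q\,Q_B\,e\,x\to
  \lf{Equal}\,Q\,(\lf{Pair}\,Q_B\,Q_B)\,e\to{}\\
&\qquad\lf{Bush}\,(P\,Q_B)\,x\to P\,Q\,(\s{node}\,B\,e\,x).
\end{align*}
Taking apart an element of $\s{Tm}$ exposes bushes of terms, bushes of
bushes of terms, and so on. We therefore define
\[
p:\forall\,n\,Q\,x\to(\lf{Bush})^n\,(\lf{Tm}\,Q)\,x\to
  (\lf{Bush})^n\,(P\,Q)\,x
\]
for all $n\ge 0$ together:
\[
\begin{array}{lcl}
p\;0\;Q\;(\s{lit}\,a)\;h&=&\s{clit}\;Q\;a\;h\\
p\;0\;Q\;(\s{node}\,B\,e\,x)\;(Q_B,l,h)&=&
  \s{cnode}\;Q\;Q_B\;e\;x\;l\;(p\;1\;Q_B\;x\;h)\\
p\;(n+1)\;Q\;\s{bnil}\;\s{tt}&=&\s{tt}\\
p\;(n+1)\;Q\;(\s{bcons}\,a\,b)\;(h,h')&=&
  (p\;n\;Q\;a\;h,\ p\;(n+2)\;Q\;b\;h')
\end{array}
\]
The index $n$ may increase, but the data argument is smaller in every
call. The witness for the rule is $p\;0$.

\section{The General Framework}\label{sec:framework}

\subsection{GADTs and Their Rules}\label{sec:rules}

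The GADTs $\s G:\Set^\alpha\to\Set$ of~\cite{jg22} have finitely many
constructors. In Henry Ford form~\cite{ch03,mcb99}, each has a type
\begin{equation}\label{eq:gadt}
c:\forall\{\ol A\}\,\ol B\to\ol{\s{Equal}\,A\,(K\,\ol B)}\to
  F\,\s G\,\ol B\to\s G\,\ol A
\end{equation}
with one equality for each of the $\alpha$ indices, and with
$F\,\s G\,\ol B$ generated by
\begin{equation}\label{eq:grammar}
F::=F\times F\mid F+F\mid D\,\ol B\to F\mid\s G\,(\ol{D\,\ol B})
  \mid D\,\ol B\mid\s H\,\ol F.
\end{equation}
Here $K$ and $D$ range over type constructors that do not mention $\s G$
and that have liftings $K^\wedge$ and $D^\wedge$. We assume nothing else
about them, so they may involve other GADTs. In~\cite{jg22}, $\s H$ is a
syntactically given functor, such as a (truly) nested type, but no
calculus of such functors is fixed. We let $\s H$ be any auxiliary type,
and treat functors that have no declaration in
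Section~\ref{sec:functors}.

The role of $n$ in Section~\ref{sec:tm} is now played by the
\emph{expressions}
\[
T::=\bC\mid\bC\to T\mid\s H\,\ol T\mid\s G\,\ol\bC.
\]
Forgetting the predicates in $T$ gives a type $|T|$. Suppose $R$ assigns
to all constants $\ol\bA$ a predicate $R\,\ol\bA$ on $\s G\,\ol A$. The
lifting $T[R]:|T|\to\Set$ in which $\s G$ is read as $R$ is
\[
\begin{array}{rclcrcl}
\bC[R]&=&Q_C,&\quad&(\s H\,\ol T)[R]&=&\lf H\,\ol{T[R]},\\[.5ex]
(\bC\to T)[R]&=&\lf{Arr}\,Q_C\,(T[R]),&&(\s G\,\ol\bC)[R]&=&R\,\ol\bC.
\end{array}
\]
Given constants $\ol\bB$, each $F$ in~\eqref{eq:grammar} becomes an
expression $F(\ol\bB)$ when we read $\times$ and $+$ as auxiliary types
and each $D\,\ol B$ as the constant $(D\,\ol B,\,D^\wedge\,\ol{Q_B})$.
Then $|F(\ol\bB)|=F\,\s G\,\ol B$, and $F(\ol\bB)[R]$ is, clause for
clause, the predicate written $F^\wedge\,\s G\,\ol B\,R\,\ol{Q_B}$
in~\cite{jg22}.\footnote{The clause for sums is printed there with
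$\lf{Pair}$, where the lifting for sums is evidently meant.}

For a constructor~\eqref{eq:gadt}, let $E\,\ol\bA\,\ol\bB\,\ol e$ be the
product over $j\le\alpha$ of the types
$\lf{Equal}\,Q_{A_j}\,(K_j^\wedge\,\ol{Q_B})\,e_j$. The lifting for
$\s G$ and the induction hypothesis for $c$ are
\begin{align}
\lf G\,\ol\bA\,(c\,\ol B\,\ol e\,x)&=\exists[\ol{Q_B}]\;
  E\,\ol\bA\,\ol\bB\,\ol e\times F(\ol\bB)[\lf G]\,x,\label{eq:glift}\\
\s{dIndC}\,P&=\forall\,\ol\bA\,\ol\bB\,\ol e\,x\to
  E\,\ol\bA\,\ol\bB\,\ol e\to F(\ol\bB)[P]\,x\to
  P\,\ol\bA\,(c\,\ol B\,\ol e\,x).\label{eq:hyp}
\end{align}
The deep induction rule for $\s G$, with one hypothesis $\s{dIndC}\,P$
for each constructor, is
\begin{equation}\label{eq:rule}
\forall P\to\s{dIndC}\,P\to\forall\,\ol\bA\,(y:\s G\,\ol A)\to
  \lf G\,\ol\bA\,y\to P\,\ol\bA\,y.
\end{equation}

\subsection{The Witness}\label{sec:witness}

For $S$ as in~\eqref{eq:aux}, substituting expressions $\ol T$ for the
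variables $\ol X$ gives an expression $S(\ol T)$. The predicates
$S(\ol T)[R]$ and $S^\wedge\,\ol{T[R]}$ are the same formula: both arise
from $S$ by writing $T_j[R]$ for $X_j$ and replacing every other symbol
by its lifting. So for every $R$, equation~\eqref{eq:hlift} reads
\begin{equation}\label{eq:unfold}
(\s H\,\ol T)[R]\,(k\,x_1\cdots x_n)=
  S_1(\ol T)[R]\,x_1\times\cdots\times S_n(\ol T)[R]\,x_n,
\end{equation}
where $x_i:|S_i(\ol T)|$.

Fix $P$ and, for each constructor $c$, a proof $\s{cc}$ of its
hypothesis~\eqref{eq:hyp}. We define
\[
p:\forall\,T\,(x:|T|)\to T[\lf G]\,x\to T[P]\,x
\]
by recursion on $x$, simultaneously for all $T$:
\[
\boxed{
\begin{array}{lcl}
p\;\bC\;x\;h&=&h\\[.5ex]
p\;(\bC\to T)\;f\;h&=&\lambda z\,q\to p\;T\;(f\,z)\;(h\,z\,q)\\[.5ex]
p\;(\s H\,\ol T)\;(k\,x_1\cdots x_n)\;(h_1,\dots,h_n)&=&
  \big(p\;S_i(\ol T)\;x_i\;h_i\big)_{1\le i\le n}\\[.5ex]
p\;(\s G\,\ol\bA)\;(c\,\ol B\,\ol e\,x)\;(\ol{Q_B},l,h)&=&
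  \s{cc}\;\ol\bA\;\ol\bB\;\ol e\;x\;l\;\big(p\;F(\ol\bB)\;x\;h\big)
\end{array}}
\]
Exactly one clause applies to each input. By~\eqref{eq:smaller}, every
recursive call is on smaller data. It remains to check the types.
\begin{itemize}
\item In the first clause, $\bC[\lf G]=Q_C=\bC[P]$.
\item In the second, let $z:C$ and $q:Q_C\,z$. By~\eqref{eq:arr} we have
  $h\,z\,q:T[\lf G]\,(f\,z)$, so the recursive call proves
  $T[P]\,(f\,z)$, as~\eqref{eq:arr} requires.
\item In the third, \eqref{eq:unfold} with $R=\lf G$ gives
  $h_i:S_i(\ol T)[\lf G]\,x_i$. The $i$th call proves
  $S_i(\ol T)[P]\,x_i$. By~\eqref{eq:unfold} with $R=P$, the tuple of
  these calls has the required type.
\item In the fourth, \eqref{eq:glift} gives
  $l:E\,\ol\bA\,\ol\bB\,\ol e$ and $h:F(\ol\bB)[\lf G]\,x$, where
  $\bB_j=(B_j,Q_{B_j})$. The recursive call proves $F(\ol\bB)[P]\,x$, so
  $\s{cc}$ returns a proof of $P\,\ol\bA\,(c\,\ol B\,\ol e\,x)$.
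\end{itemize}
Since $(\s G\,\ol\bA)[R]=R\,\ol\bA$, the definition
$\s{dIndG}\;P\;\s{cc}\;\ol\bA=p\;(\s G\,\ol\bA)$
inhabits~\eqref{eq:rule}. This completes the proof of the theorem.

\begin{theorem}[Johann and Ghiorzi]\label{thm:main}
The deep induction rule~\eqref{eq:rule} is sound for every GADT, of any
arity, whose constructors have the form~\eqref{eq:gadt}.
\end{theorem}

The proof never inspects $l$. It therefore applies equally when a
trivial equality constraint is left out, as it is for $\s{lit}$.

\subsection{Functors Without Declarations}\label{sec:functors}

One may also wish to use a primitive functor $\s H$, such as finite
multisets, which has no free constructors to match on. Its lifting must
then be supplied with it, together with the operation $\lf H\s{Map}$
taking morphisms $Q_j\to Q'_j$ to a morphism
$\lf H\,\ol Q\to\lf H\,\ol{Q'}$. Both can be read off from the functor as
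in~\cite{gjf12}. In the unary case, $\lf H\,Q\,x$ is the fiber over $x$
of $\s H\,\pi$, where $\pi:(\exists[a]\,Q\,a)\to A$ is the projection,
and $\lf H\s{Map}\,m$ applies $\s H$ to $(a,q)\mapsto(a,m\,a\,q)$.

For~\eqref{eq:glift} to be a definition by recursion on data, we require
that $\lf H\,\ol Q\,x$ depend, up to isomorphism, only on the values of
$\ol Q$ at data smaller than $x$.\footnote{Some such condition is
unavoidable. Let $\s H\,X$ be $\{*\}$ if $X$ is nonempty and empty
otherwise, so that $\lf H\,Q\,{*}$ says that $Q$ holds somewhere. Give
$\s G$ the constructors $B\to\s G\,B$ and $c:\s H\,(\s G\,B)\to\s G\,B$.
Then~\eqref{eq:glift} is circular, and has a solution in which
$\lf G\,Q\,(c\,{*})$ always holds. For this solution~\eqref{eq:rule}
fails when $P\,Q\,y$ says that $Q$ holds somewhere.}
Theorem~\ref{thm:main} then extends to such $\s H$ by one more clause.
Let $Q_j$ agree with $T_j[\lf G]$ on data smaller than $x$ and be empty
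elsewhere. The recursive calls $p\;T_j\;u$ for $u\prec x$ form a morphism
$m_j:Q_j\to T_j[P]$. By the requirement, $h:(\s H\,\ol T)[\lf G]\,x$
corresponds to some $h':\lf H\,\ol Q\,x$, and we put
\[
p\;(\s H\,\ol T)\;x\;h=\lf H\s{Map}\;\ol m\;x\;h'.
\]
This clause is never needed for an ADT or a (truly) nested type.

\section{Truly Nested GADTs Can Violate Their Rules}\label{sec:truly}

The absence of true nesting is used in the fourth clause of $p$. Because
the indices of $\s G$ are constants, $\lf G$ and $P$ are applied to the
same predicates, and $l$ can be passed to $\s{cc}$ unchanged. For a truly
nested GADT, the rule proposed in~\cite[Section~6]{jg22} reads the inner
occurrences of $\s G$, like the outer ones, as $\lf G$
in~\eqref{eq:glift} and as $P$ in~\eqref{eq:hyp}. Johann and Ghiorzi show
that their method does not prove this rule, but their example is an empty
type, for which the rule holds trivially. To see that it can be false,
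consider
\[
\begin{array}{l}
\s{data\ N}:\Set\to\Set\to\Set\ \s{where}\\
\quad\s r:\forall\{B\}\to\s N\,B\,B\\
\quad\s c:\forall\{B\}\to\s N\,B\,(\s N\,\top\,\top)\to\s N\,B\,\bot
\end{array}
\]
We leave the equality arguments implicit, and write $K_\top$ for any
constantly $\top$-valued predicate.

Since $\top\ne\bot$, the set $W=\s N\,\top\,\top$ has the single element
$\s r$. Since $W\ne\bot$, the set $\s N\,B\,W$ has the single element
$\s r$ if $B=W$, and is empty otherwise. The only datum built by $\s c$
is therefore $\s c\,\s r:\s N\,W\,\bot$. By~\eqref{eq:glift},
$\lf N\,Q\,Q'\,\s r$ is a singleton if $Q=Q'$ and is empty otherwise.
Hence $\lf N\,Q\,K_\top\,(\s c\,\s r)$ is inhabited exactly when $Q$ is
the predicate $Q_0=\lf N\,K_\top\,K_\top$ on $W$. The two induction
hypotheses amount to
\[
\forall Q\to P\,Q\,Q\,\s r
\qquad\text{and}\qquad
\forall Q\to P\,Q\,(P\,K_\top\,K_\top)\,\s r\to
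  P\,Q\,K_\top\,(\s c\,\s r).
\]

Let $P\,Q\,Q'\,\s r$ be $\s{Bool}$ if $Q=Q'$ and $\bot$ otherwise. This
determines the predicate $Q_1=P\,K_\top\,K_\top$ on $W$. Complete the
definition by $P\,Q\,Q'\,(\s c\,\s r)=P\,Q\,Q_1\,\s r$. Both hypotheses
now hold. But $Q_0\,\s r$ has one element and $Q_1\,\s r$ has two, so
$Q_0\ne Q_1$. Thus $P\,Q_0\,K_\top\,(\s c\,\s r)$ is empty, although
$\lf N\,Q_0\,K_\top\,(\s c\,\s r)$ is inhabited. We have shown:

\begin{proposition}
The deep induction rule for the truly nested GADT $\s N$ is false when
types are read as sets.
\end{proposition}

\section{Conclusion}

Once it is stated for all type expressions, deep induction for GADTs
follows from one structural recursion on data. The recursion treats all
ADTs and (truly) nested types under which a GADT occurs by the same
clause, and needs no map functions for them. The rule in its present
form does not extend to all truly nested GADTs, so a general treatment of
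those will need different liftings or different induction hypotheses.

\end{document}
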